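\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\Mat}{Mat}

\title[Apolar generators and deformation to direct sums]{Apolar generators and deformation of polynomials to direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A form is called a direct sum when, in suitable coordinates, it splits into two nonzero summands with no variable in common.
Buczy\'nska, Buczy\'nski, Kleppe, and Teitler showed that a concise form of degree $d$ is a limit of direct sums exactly when its apolar ideal needs a generator of degree $d$.
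We give a short proof in which the limit is obtained by perturbing some partial derivatives of the form and integrating.
It uses no syzygies, no Jordan normal form, and no algebra of matrices, and it does not split into cases.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous polynomial $F$ is an \emph{$s$-fold direct sum} if, after a linear change of coordinates, $F = F_1 + \dotsb + F_s$, where the $F_i$ are nonzero forms in pairwise disjoint sets of variables.
For $s=2$ we simply say \emph{direct sum}.
The set of direct sums is not closed. For example, the binary cubic
\begin{equation}\label{eq: first example}
  xy^2 = \lim_{t \to 0} \frac{(y+tx)^3 - y^3}{3t}
\end{equation}
has a repeated factor, so it is not itself a direct sum.

Limits of direct sums are detected by \emph{apolarity}.
Let $S = \C[x_1,\dotsc,x_n]$, and let $T = \C[\alpha_1,\dotsc,\alpha_n]$ act on $S$ by $\alpha_i \hook F = \partial F/\partial x_i$.
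The \emph{apolar ideal} of a form $F \in S_d$ is $F^\perp = \{\Theta \in T \mid \Theta \hook F = 0\}$.
Following \cite{BBKT}, we call a minimal generator of $F^\perp$ of degree $d$ an \emph{equipotent apolar generator} of $F$.
The number of these is the dimension of $(F^\perp)_d / T_1 (F^\perp)_{d-1}$.
The form $F$ is \emph{concise} if no linear change of coordinates removes a variable from it.

Our subject is the following theorem of Buczy\'nska, Buczy\'nski, Kleppe, and Teitler (see also \cite[Cor.~4.7]{Kleppe}).

\begin{thm}[{\cite[Thm.~1.7]{BBKT}}]\label{thm: main}
Let $n \geq 2$, $d \geq 3$, and $F \in S_d$.
\begin{enumerate}
\item If $F$ has an equipotent apolar generator, then $F$ is a limit of direct sums.
\item If $F$ is concise and is a limit of direct sums, then $F$ has an equipotent apolar generator.
\end{enumerate}
\end{thm}

The harder part is (1), where a family of direct sums has to be found.
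The idea of our proof can be seen in \eqref{eq: first example}.
The derivative of $xy^2$ with respect to $x$ is $y^2$.
If we replace $y^2$ by $(y+tx)^2$ and integrate with respect to $x$, we obtain exactly the family in \eqref{eq: first example}.

The same recipe always works.
An equipotent apolar generator yields coordinates $x = (x_1,\dotsc,x_k)$, $z = (z_1,\dotsc,z_{n-k})$ in which
\[
  \nabla_x F = (\nabla H)(\ell),
\]
for a form $H$ in $k$ variables and linear forms $\ell = (\ell_1,\dotsc,\ell_k)$.
We define $F_t$ by
\[
  \nabla_x F_t = (\nabla H)(\ell + tx), \qquad F_t(0,z) = F(0,z).
\]
For general $t$, the chain rule shows that $F_t$ is a form in $\ell+tx$ plus a form in $z$.

The construction also gives, in a few more lines each, the normal form that accompanies Theorem~\ref{thm: main} in \cite{BBKT} and the known extension to more than two summands.
Neither is needed for Theorem~\ref{thm: main}.

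\begin{notation}
Throughout, $d \geq 3$.
Gradients and tuples of linear forms are columns, $\nabla_x$ is the gradient with respect to the variables $x$ alone, and $\nabla^2 H$ is the Hessian matrix of $H$.
A \emph{limit} of elements of a subset of $S_d$ is a point of its closure; the proofs are valid for both the Euclidean and the Zariski topology.
\end{notation}

\begin{remark}
Theorem~\ref{thm: main} has been proved in several ways.
The proof in \cite{BBKT} uses the self-duality of the resolution of $T/F^\perp$, two theorems on linear syzygies, and semicontinuity of graded Betti numbers.
For part (1) it produces a matrix, puts it in Jordan normal form, and treats the nilpotent case separately.

Proofs without syzygies are known.
Kleppe \cite{Kleppe} attaches to $F$ an algebra of matrices, whose idempotents give direct sum decompositions and whose nilpotents give degenerations.
This algebra is essentially the \emph{center} of Harrison \cite{Harrison}, see also \cite{HLYZ}.
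Canino, Flavi, and Jelisiejew \cite{CFJ} call it the \emph{centroid} and use it to extend the theorem to partially symmetric tensors.
They also point out that the classification of limits of direct sums goes back to Mammana.
Fedorchuk \cite[Sect.~3]{Fedorchuk}, developing a method of Benson \cite{Benson} that also appears in \cite{Wang}, starts from a relation $\nabla G = A \nabla F$ and examines the Jordan blocks of $A$.

These proofs of (1) share a plan: show that $F$ is either a direct sum or has a normal form coming from a nilpotent matrix, and then deform the normal form.
Our simplification is to omit this classification.
In its place we use the fact that if $Q$ and $QM$ are symmetric matrices, then so is $Q(M+tI)$.
\end{remark}

\subsection{Outline of paper}
We finish this Introduction by counting equipotent apolar generators in terms of first derivatives.
Section~\ref{sect: background} recalls two facts from calculus.
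In Section~\ref{sect: main} we prove Theorem~\ref{thm: main} and then derive the normal form.
Section~\ref{sect: generalizations} treats more summands and other base fields.
No proof below depends on a result from the references.

\subsection{Number of equipotent apolar generators}

For $F \in S_d$ let $J(F) = T_1 \hook F \subset S_{d-1}$ be the span of the first partial derivatives of $F$, and let
\[
  P(F) = \{ G \in S_d \mid J(G) \subset J(F) \}.
\]
This is a vector space containing $F$.
It consists of the forms $G$ such that $\nabla G = A \nabla F$ for some $A \in \Mat_n(\C)$.
The following count is known; compare the dimension formula for the centroid in \cite[Sect.~1]{CFJ}.

\begin{lemma}\label{lem: count}
A nonzero form $F$ has exactly $\dim P(F) - 1$ equipotent apolar generators.
\end{lemma}

\begin{proof}
The pairings $T_e \times S_e \to \C$ are perfect.
For $\Theta \in T_{d-1}$, the linear form $\Theta \hook F$ is zero if and only if all its partial derivatives are zero.
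So $(F^\perp)_{d-1}$ and $J(F)$ are each other's annihilators.
Hence $G \in S_d$ is annihilated by $T_1 (F^\perp)_{d-1}$ if and only if $J(G) \subset J(F)$.
Thus $T_1 (F^\perp)_{d-1}$ has codimension $\dim P(F)$ in $T_d$, while $(F^\perp)_d$ has codimension $1$.
\end{proof}

\section{Background}\label{sect: background}

\subsection{Conciseness}\label{sect: conciseness}

Every nonzero element of $T_1$ acts as $\partial/\partial x_n$ in suitable coordinates.
Therefore a form is concise if and only if its first partial derivatives are linearly independent.

Write a nonzero form $G \in S_d$ as $G = H(\ell_1,\dotsc,\ell_k)$, with the $\ell_i$ linear and $k$ as small as possible.
We call $k$ the number of \emph{essential variables} of $G$.
By minimality, the $\ell_i$ are linearly independent and $H = H(u_1,\dotsc,u_k)$ is concise.
Put $H_i = \partial H/\partial u_i$.
Differentiating $G$ in coordinates that include the $\ell_i$ shows that $H_1(\ell),\dotsc,H_k(\ell)$ is a basis of $J(G)$.

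\subsection{Integration}

We need the Poincar\'e lemma with parameters.

\begin{lemma}\label{lem: integration}
Let $p = (p_1,\dotsc,p_k)$ be forms of degree $d-1$ in the variables $x = (x_1,\dotsc,x_k)$ and possibly further variables $z$, and suppose the matrix $(\partial p_i/\partial x_j)$ is symmetric.
For every form $R(z)$ of degree $d$ there is a unique form $\Phi$ of degree $d$ with $\nabla_x \Phi = p$ and $\Phi(0,z) = R(z)$.
It depends linearly on $(p,R)$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Take $\Phi = R(z) + \int_0^1 \sum_i x_i\, p_i(\tau x, z)\, d\tau$.
By the symmetry, the derivative of the integrand with respect to $x_j$ is $\frac{d}{d\tau}\big(\tau\, p_j(\tau x,z)\big)$, so $\partial \Phi/\partial x_j = p_j$.
\end{proof}

\section{Equipotent apolar generators and deformations}\label{sect: main}

In this section we prove the two parts of Theorem~\ref{thm: main} in turn.
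Then we obtain the normal form.

\subsection{Deformation to a direct sum}

\begin{thm}\label{thm: deformation}
Every form $F \in S_d$ with an equipotent apolar generator lies in the closure of the set of direct sums.
\end{thm}

\begin{proof}
\emph{Step 1: choose coordinates.}
The hypothesis implies $F \neq 0$.
By Lemma~\ref{lem: count} there is a form $G$, not a multiple of $F$, with $\nabla G = A\nabla F$.
If $\lambda$ is an eigenvalue of $A$, then the entries of $\nabla (G - \lambda F) = (A - \lambda I)\nabla F$ are linearly dependent.
Replacing $G$ by $G - \lambda F$, we have an element $G \in P(F)$ which is nonzero and not concise.
This is all that we use about $G$.

Write $G = H(\ell_1,\dotsc,\ell_k)$ as in Section~\ref{sect: conciseness}, so that $0 < k < n$.
The forms $H_i(\ell)$ are linearly independent elements of $J(F)$, so they are the derivatives of $F$ in $k$ linearly independent directions.
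Take these as the first $k$ coordinate directions.
This gives coordinates $x = (x_1,\dotsc,x_k)$, $z = (z_1,\dotsc,z_{n-k})$ in which
\begin{equation}\label{eq: coordinates}
  \nabla_x F = (\nabla H)(\ell), \qquad \ell = Mx + Nz,
\end{equation}
for some constant matrices $M$ and $N$, with $M$ of size $k \times k$.

\smallskip
\emph{Step 2: perturb and integrate.}
Differentiating \eqref{eq: coordinates} shows that $(\nabla^2 H)(\ell)\, M$ is the Hessian of $F$ with respect to $x$, so it is symmetric.
As the $\ell_i$ are linearly independent, $(\nabla^2 H)(u)\, M$ is symmetric identically in $u$.
Hence for every $t \in \C$ the matrix
\[
  (\nabla^2 H)(\ell + tx)\,(M + tI)
\]
is symmetric.
This is the Jacobian matrix of $(\nabla H)(\ell + tx)$ with respect to $x$.
By Lemma~\ref{lem: integration} there is a unique $F_t \in S_d$ with
\begin{equation}\label{eq: family}
  \nabla_x F_t = (\nabla H)(\ell + tx), \qquad F_t(0,z) = F(0,z).
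\end{equation}
It depends polynomially on $t$, and $F_0 = F$.

\smallskip
\emph{Step 3: split.}
For all but finitely many $t$ the matrix $M + tI$ is invertible.
For such $t$, the linear forms $u = \ell + tx = (M+tI)x + Nz$ and $z$ are coordinates.
In these coordinates $\nabla_x = (M+tI)^\tr\, \nabla_u$, so \eqref{eq: family} gives
\begin{equation}\label{eq: split}
  (M+tI)^\tr\, \nabla_u F_t = (\nabla H)(u).
\end{equation}
Thus $\nabla_u F_t$ does not involve $z$, which means that
\[
  F_t = F'_t(u) + F''_t(z).
\]
Such a form lies in the closure of the set of direct sums, since a summand that happens to vanish can be replaced by $\varepsilon u_1^d$ or $\varepsilon z_1^d$ with $\varepsilon \to 0$.
Therefore so does $F = \lim_{t \to 0} F_t$.
\end{proof}

\begin{example}
Let $F = x_1 z^2 + x_2^2 z$.
Up to coordinates this is the cubic of \cite[Ex.~4.7]{BBKT}, where the limit is found after squaring a nilpotent matrix.
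Here \eqref{eq: coordinates} holds with $H = u_1 u_2^2$ and $\ell = (x_2, z)$.
So $u_1 = x_2 + t x_1$ and $u_2 = z + t x_2$, and \eqref{eq: family} gives
\[
  F_t = x_1 (z + t x_2)^2 + x_2^2 z + \frac{2t}{3} x_2^3
      = \left( \frac{u_1 u_2^2}{t} - \frac{u_2^3}{3t^2} \right) + \frac{z^3}{3t^2}.
\]
\end{example}

Steps 1 and 3 have a close precedent in the work of Ueda and Yoshinaga \cite[Lem.~3]{UY} on smooth hypersurfaces with equal Jacobian ideals.
They take a non-concise member of the pencil, use smoothness to show that a square matrix playing the role of $M$ is invertible, and conclude that $F$ splits.
The new ingredient is Step 2, which makes $M$ invertible by moving $F$.

\subsection{Concise limits of direct sums}

The converse is a rank condition.
We prove it in the stronger form of \cite[Thm.~4.8]{BBKT}.
We claim no novelty for this argument; compare \cite[Lem.~4.2]{Kleppe}.

\begin{thm}\label{thm: converse}
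A concise form $F \in S_d$ in the closure of the set of $s$-fold direct sums has at least $s-1$ equipotent apolar generators.
\end{thm}

\begin{proof}
For $E \in S_d$ let $K(E)$ be the kernel of the linear map
\[
  S_d \oplus \Mat_n(\C) \to (S_{d-1})^n, \qquad (G,A) \mapsto \nabla G - A \nabla E.
\]
It projects onto $P(E)$, and the projection is injective when $E$ is concise.
If $E$ is an $s$-fold direct sum, its summands are linearly independent elements of $P(E)$, so $\dim K(E) \geq s$.
This inequality is a closed condition on $E$, given by the vanishing of minors.
Hence $\dim P(F) = \dim K(F) \geq s$, and Lemma~\ref{lem: count} applies.
\end{proof}

Theorem~\ref{thm: deformation} and the case $s=2$ of Theorem~\ref{thm: converse} together prove Theorem~\ref{thm: main}.

\subsection{Normal form}

A minimal choice of $G$ in Step 1 recovers the normal form of \cite[Thm.~4.5]{BBKT}.

\begin{prop}\label{prop: normal form}
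Suppose $F$ has an equipotent apolar generator and is not a direct sum.
Then there are coordinates $x_1,\dotsc,x_k$, $y_1,\dotsc,y_k$, $w_1,\dotsc,w_{n-2k}$, with $k \geq 1$, such that
\[
  F = \sum_{i=1}^k x_i \frac{\partial H(y)}{\partial y_i} + R(y,w),
\]
where $H$ and $R$ are forms of degree $d$ and $H$ is concise in $y$.
\end{prop}

\begin{proof}
If $\alpha \in T_1$ annihilates $F$, then it annihilates $J(G)$ for every $G \in P(F)$, and hence annihilates $G$.
So discarding the variables that $F$ does not need leaves $P(F)$ unchanged, and by Lemma~\ref{lem: count} we may assume $F$ is concise.

Choose a nonzero $G \in P(F)$ with the fewest essential variables.
By Step 1 it is not concise, and we use it to obtain \eqref{eq: coordinates}.
Let $\mu$ be an eigenvalue of $M$.
By Step 2 the matrix $(M - \mu I)^\tr\, \nabla^2 H$ is symmetric, so by Lemma~\ref{lem: integration} we have $(M - \mu I)^\tr\, \nabla H = \nabla \widetilde H$ for a form $\widetilde H$ in $k$ variables.
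Then $\widetilde H(\ell) \in P(F)$, and $\widetilde H$ is not concise because $M - \mu I$ is singular.
By the choice of $G$ we get $\widetilde H = 0$, and so $M = \mu I$, since $H$ is concise.

If $\mu \neq 0$, then Step 3 applies with $t = 0$.
Both summands are nonzero because $F$ is concise, so $F$ is a direct sum, contrary to our assumption.
Hence $M = 0$, and the $\ell_i$ are independent linear forms in $z$ alone.
Change the variables $z$ to $(y,w)$ with $y = \ell$.
Then \eqref{eq: coordinates} reads $\nabla_x F = (\nabla H)(y)$, which is the claim.
\end{proof}

\section{Generalizations}\label{sect: generalizations}

\subsection{More summands}

The deformation can be iterated.
The next statement is due to Kleppe \cite[Thm.~4.5]{Kleppe} for nilpotent $A$; for general $A$ see \cite[Sect.~1]{CFJ}.

\begin{prop}
Let $F, G \in S_d$, with $F$ concise and $\nabla G = A \nabla F$.
If the minimal polynomial of $A$ has degree at least $s$, then $F$ is a limit of $s$-fold direct sums.
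\end{prop}

\begin{proof}
We use induction on $s$, for all numbers of variables at once.
The case $s = 1$ is trivial.
Let $s \geq 2$, so that $G$ is not a multiple of $F$.
Since $F$ is concise, $\alpha \hook F \mapsto \alpha \hook G$ (for $\alpha \in T_1$) is a well defined endomorphism $L$ of $J(F)$, with matrix $A^\tr$.
Replacing $G$ by $G - \lambda F$ as in Step 1 does not change the degree of the minimal polynomial of $L$.

Now use the notation of the proof of Theorem~\ref{thm: deformation}.
The image of $L$ is $J(G)$, with basis $H_j(\ell) = \partial F/\partial x_j$, and
\[
  L\big(H_j(\ell)\big) = \frac{\partial G}{\partial x_j} = \sum_{i=1}^k M_{ij} H_i(\ell).
\]
So $M$ is the matrix of $L$ restricted to its image.
If $q$ is the minimal polynomial of $M$, then $q(L)L = 0$, hence $\deg q \geq s-1$.

For general $t$, equation \eqref{eq: split} says that $\nabla H = (M+tI)^\tr\, \nabla F'_t$.
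In particular $F'_t$ is concise in the variables $u$, because $H$ is.
By induction $F'_t$ is a limit of $(s-1)$-fold direct sums in these variables.
As in Step 3, it follows that $F_t = F'_t(u) + F''_t(z)$, and then $F$, is a limit of $s$-fold direct sums.
\end{proof}

\subsection{Other base fields}

As noted in \cite[Sect.~6.3]{BBKT}, Theorem~\ref{thm: main} holds over every algebraically closed field, with $S$ the divided power algebra, $T$ acting by contraction, and limits taken in the Zariski topology.
Our proofs cover this case.
The pairings $T_e \times S_e$ remain perfect, the chain rule holds for linear substitutions, and a form is annihilated by $\alpha_i$ exactly when it does not involve $x_i$.
The powers $u_1^d$ and $z_1^d$ in Step 3 become divided powers.

Only the integral in Lemma~\ref{lem: integration} needs a substitute.
Let $e_1,\dotsc,e_k$ be the unit multi-indices.
For $a \neq 0$, define the coefficient of $x^{(a)} z^{(b)}$ in $\Phi$ to be the coefficient of $x^{(a-e_i)} z^{(b)}$ in $p_i$, for any $i$ with $a_i > 0$.
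Two choices $i \neq j$ give the same value, as one sees by comparing the coefficients of $x^{(a-e_i-e_j)} z^{(b)}$ in $\alpha_j \hook p_i = \alpha_i \hook p_j$.
For $a = 0$ take the coefficients of $R$.
This $\Phi$ has the required properties, and the rest of the paper is unchanged.

\end{document}
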